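\documentclass{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\sZ{{}^*{\mathbb Z}}
\def\qed{{\hfill $\Box$}}
\def\fr#1{\langle #1\rangle}
\title{The slowest moduli for the Chung-Diaconis-Graham random process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Chung, Diaconis, and Graham proved that the process
$X_{i+1}=2X_i+b_i\pmod p$, with the $b_i$ independent and uniform on
$\{-1,0,1\}$, is nearly uniform after order $\log p\log\log p$ steps
for every odd $p$, and that this order is needed when $p=2^t-1$. We
determine all the moduli for which this order is needed. It follows
that $o(\log p\log\log p)$ steps suffice along any sequence of primes
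for which the multiplicative order of $2$ grows faster than $\log p$.
We also find the sharp constant in the worst case, show that the
moduli $2^t-1$ have a cutoff, and answer a question about which
distribution of $b_i$ is slowest.
\end{abstract}

\section{Introduction}

Motivated by pseudorandom number generators, Chung, Diaconis, and
Graham~\cite{cdg} studied the recursion
\[
X_{i+1}=2X_i+b_i\pmod p.
\]
Here $p$ is odd, $X_0=0$, and $b_0,b_1,\dots$ are independent with
\[
P(b_i=1)=P(b_i=-1)=\beta,\qquad P(b_i=0)=1-2\beta .
\]
Their main case is $\beta=1/3$. Write $P_N$ for the law of $X_N$ and
$U$ for the uniform law on $\Z/p\Z$, and let
\[
\|P_N-U\|=\max_{A\subseteq\Z/p\Z}|P_N(A)-U(A)|.
\]
This distance is nonincreasing in $N$. We put $t=\lceil\log_2p\rceil$,
and $\log$ denotes the natural logarithm.

For $\beta=1/3$ the behavior of a typical modulus is known. It is
stated in \cite{cdg} that $1.02t$ steps suffice for almost all odd
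$p$, and Hildebrand~\cite{hlower} proved that $1.004t$ steps are too
few. Eberhard and Varj\'u~\cite{ev} found the exact constant
$1.01136\dots$, both for almost all odd $p$ and for almost all primes.
These upper bounds come from averaging over $p$.

The bound in \cite{cdg} which holds for every odd $p$ is
$(1/\log 9+o(1))t\log t$ steps. It is also shown there that order
$t\log t$ steps are necessary when $p=2^t-1$, and
Hildebrand~\cite{hecp} extended this to all $\beta\in(0,1/2)$ other
than $1/4$. These results leave open which moduli need the extra
factor $\log t$ and what the correct constant is. We shall answer both
questions.

Say that an integer has {\it weight at most $C$} if it is a sum of at
most $C$ terms $\pm2^l$ with $l\ge0$. For a positive integer $C$, call
$p$ {\it $C$-special} if there are integers $n$, $c$, and $g$ such
that
\[
t\le n\le Ct,\qquad c\mbox{ has weight at most }C,\qquad
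1\le g\le 2^{t^{1-1/C}},
\]
and $2^n-1$ divides $pgc$ but does not divide $c$. Examples with
bounded $C$ are $2^k\pm1$, $4^k+2^k+1$, and the quotients of these
numbers by divisors smaller than $2^{\sqrt k}$. Our main result is the
following.

\begin{theorem}
\label{mainthm}
Let $\beta=1/3$, or more generally let $\beta\ne1/4$ be a rational
number in $(0,1/2)$.

(a) For every $\delta>0$ there is a $C$ such that
$\|P_N-U\|<\delta$ whenever $p$ is sufficiently large, $p$ is not
$C$-special, and $N\ge\delta t\log t$.

(b) For every $C$ there is a $\delta>0$ such that, if
$N\le\delta t\log t$, then $\|P_N-U\|\rightarrow1$ as
$p\rightarrow\infty$ through the $C$-special moduli.
\end{theorem}

In Section~\ref{last} we deduce that, for fixed $\delta$, only
$O(\log X)$ primes up to $X$ need more than $\delta t\log t$ steps.

The second theorem gives the constant. Its proof is shorter and
introduces the notation for the first. Let
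\[
\kappa_\beta=\prod_{j=1}^\infty\left|1-4\beta\sin^2(\pi/2^j)\right|,
\qquad \lambda_\beta={1\over2\log(1/\kappa_\beta)} .
\]

\begin{theorem}
\label{constthm}
Let $0<\beta<1/2$, $\beta\ne1/4$, and $0<\epsilon<1$. If
$N\ge(1+\epsilon)\lambda_\beta t\log t$, then $\|P_N-U\|\rightarrow0$
as $p\rightarrow\infty$ through all odd integers. If $p=2^t-1$ and
$N\le(1-\epsilon)\lambda_\beta t\log t$, then $\|P_N-U\|\rightarrow1$
as $t\rightarrow\infty$.
\end{theorem}

The lower bound in Theorem~\ref{constthm} is the one given by the
arguments of \cite{cdg} and \cite{hecp}. The matching upper bound is
new. For $\beta=1/3$ it replaces $1/\log9\approx0.4551$ by
$\lambda_{1/3}\approx0.2013$.

Chung, Diaconis, and Graham asked which $\beta$ makes the process
slowest. Hildebrand~\cite{hecp} showed that no such value exists in
$(0,1/2]$ and posed the question again for the interval $[1/4,1/2]$.
Theorem~\ref{constthm} shows that on this interval there is exactly
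one slowest value, and that it is approximately $0.3675$.

\section{Proof of Theorem~\protect\ref{constthm}}

For real $x$, let $\fr x$ be the number in $(-1/2,1/2]$ which is
congruent to $x$ modulo $1$. If $x$ is rational with odd denominator,
define its {\it digits} by
\[
d_j(x)=2\fr{2^{j-1}x}-\fr{2^jx}\in\{-1,0,1\}\qquad(j\ge1).
\]
Then $d_j(x)\ne0$ exactly when $|\fr{2^{j-1}x}|>1/4$. The nonzero
digits mark the alternations in the binary expansion of $x$, which are
also the basic tool of \cite{cdg}. We have $d_j(2^ix)=d_{i+j}(x)$ and
\begin{equation}
\label{expand}
\fr{2^ix}=\sum_{j=1}^m d_{i+j}(x)2^{-j}+2^{-m}\fr{2^{i+m}x}.
\end{equation}
Let $S_L(x)=\{j:1\le j\le L,\ d_j(x)\ne0\}$.

\begin{proposition}
\label{window}
Let $q\le2^m$ be odd and let $x,x'\in{1\over q}\Z$. If
$d_j(x)=d_j(x')$ for $m$ consecutive values of $j$, then $x-x'\in\Z$.
\end{proposition}

{\it Proof}: By (\ref{expand}), we have
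$|\fr{2^ix}-\fr{2^ix'}|<2^{-m}\le1/q$ for some $i$. Thus
$2^i(x-x')\in\Z$, and the result follows since $q$ is odd.\qed

Let $\phi(x)=1-4\beta\sin^2(\pi x)$, the expectation of
$e^{2\pi ib_0x}$. Note that $|\phi|\le1$ and $|\phi'|\le2\pi$. Let
$\rho\in(0,1)$ be the maximum of $|\phi|$ on $[1/4,1/2]$, and put
\[
F_L(x)=\prod_{j=0}^{L-1}|\phi(2^jx)|,\qquad\mbox{so that}\qquad
F_L(x)\le\rho^{|S_L(x)|}.
\]
If $N\ge rL$ with $r$ a positive integer, then
\begin{equation}
\label{holder}
4\|P_N-U\|^2\le\sum_x\prod_{i=0}^{r-1}F_L(2^{iL}x)^2
\le\sum_xF_L(x)^{2r},
\end{equation}
where $x$ runs over $1/p,\dots,(p-1)/p$. The first inequality follows
from the Cauchy-Schwarz inequality and Plancherel's formula. The
second is H\"older's inequality, used as in \cite{ev}, since doubling
permutes these values of $x$ modulo $1$.

We now prove the upper bound. If $m$ is odd and $l\ge1$, then
\begin{equation}
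\label{termwise}
|\phi(m/2^l)|\le|\phi(1/2^l)|.
\end{equation}
For $l=1$ this is an equality. For $l\ge2$ put $s=\sin^2(\pi/2^l)$.
Then $\phi(m/2^l)$ lies between $1-4\beta(1-s)$ and $1-4\beta s$, and
the sum of these two numbers is positive. This gives (\ref{termwise}).

Fix a positive integer $M$. Call $j\in S_t(x)$ an {\it end} if
$M\le j\le t-M$ and $d_{j+1}(x)=\dots=d_{j+M}(x)=0$. If $j$ is an end,
then (\ref{expand}) gives $|\fr{2^jx}|\le2^{-M-1}$. It also gives
$\fr{2^{j-l}x}=2^{-l}(m_l+\fr{2^jx})$ with $m_l$ odd, for
$1\le l\le M$. Hence, by (\ref{termwise}),
\[
\prod_{l=1}^M|\phi(2^{j-l}x)|\le\kappa(M):=
\prod_{l=1}^M|\phi(2^{-l})|+\pi2^{-M}.
\]
Different ends involve disjoint sets of factors of $F_t(x)$. So if
$S_t(x)$ has $k$ elements, of which $k'$ are ends, then $F_t(x)$ is at
most $\rho^k$ and at most $\kappa(M)^{k'}$. For $0<\eta<1$ it follows
that
\[
F_t(x)\le\rho^{\eta k}\kappa(M)^{(1-\eta)k'}.
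\]

By Proposition~\ref{window}, each $x$ in (\ref{holder}) has $k\ge1$
and is determined by its first $t$ digits. List the elements of
$S_t(x)$ in decreasing order, together with the signs of the digits.
There are at most $2t$ choices for an end. There are at most $6M$
choices for any other element, since it is less than $M$, greater than
$t-M$, or at most $M$ below the element listed before it. Therefore
\[
\sum_xF_t(x)^{2r}\le\sum_{k\ge1}
\left(\rho^{2\eta r}\left(2t\,\kappa(M)^{2(1-\eta)r}+6M\right)\right)^k.
\]
Take $r=\lfloor(1+\epsilon)\lambda_\beta\log t\rfloor$. Since
$\kappa(M)\rightarrow\kappa_\beta$ as $M\rightarrow\infty$, we can fix
$\eta$ and $M$ so that $t\,\kappa(M)^{2(1-\eta)r}\rightarrow0$. The
sum then tends to $0$, and (\ref{holder}) gives the upper bound.

We prove the lower bound in a form which also serves for
Theorem~\ref{mainthm}. The test function below is a version of the
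separating function of \cite{cdg}. As in \cite{hlower}, we confine the
integer-valued process to a small set with biased digit statistics and
count the residues which this set can occupy.

\begin{proposition}
\label{lower}
Let $c$ have weight at most $C$, and suppose that $x=c/(2^n-1)$ is not
an integer but that $pgx$ is, where $g$ is a positive integer. Let $r$
be a positive even integer, and put
\[
\Pi=\prod_{j=0}^{n-1}\phi(2^jx),\qquad V={n\Pi^{2r}\over32\pi^2C^2}.
\]
Then $\|P_{rn}-U\|\ge1-e^{-V/r}-2ge^{-V}$.
\end{proposition}

{\it Proof}: We may assume $n\Pi^r\ge2$, for otherwise the bound is
negative. The sequence $\fr{2^jx}$ has period $n$. Treating each term
$\pm2^l$ of $c$ separately gives
\begin{equation}
\label{orbit}
\sum_{j=0}^{n-1}|\fr{2^jx}|\le C\sum_{j=0}^{n-1}{2^j\over2^n-1}=C.
\end{equation}
For $k\in\Z$ let $f(k)=\sum_{j=0}^{n-1}\cos(2\pi2^jkx)$. By
(\ref{orbit}), $|f(k+2^i)-f(k)|\le2\pi C$ for all $i\ge0$. Let
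$A=\{k\in\Z:f(k)>n\Pi^r/2\}$.

We use McDiarmid's inequality~\cite{mcd}. It says that if a function
of $m$ independent variables changes by at most $a$ when one variable
is changed, then it exceeds its mean by $s$ or more with probability
at most $\exp(-2s^2/(ma^2))$. The same holds for deviations below the
mean.

The integer $Y=\sum_{i<rn}2^ib_i$ has law $P_{rn}$ modulo $p$, and the
mean of $f(Y)$ is $n\Pi^r$. Hence $P(Y\notin A)\le e^{-V/r}$.

Now let $Y'$ be uniform on $\{0,\dots,2^n-1\}$, so that its $n$ binary
digits are independent. The function $f$ sums to $0$ over a complete
set of residues modulo $2^n-1$. So the mean of $f(Y')$ is
$n2^{-n}\le n\Pi^r/4$, and $P(Y'\in A)\le e^{-V}$. The set $A$ has
period $2^n-1$, so its density is at most $2e^{-V}$. It also has
period $pg$, so it meets at most $2pge^{-V}$ residue classes modulo
$p$.\qed

For $p=2^t-1$, take $n=t$ and $c=g=C=1$. Then
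$|\Pi|\rightarrow\kappa_\beta$ as $t\rightarrow\infty$. If $r$ is the
least even integer with $r\ge(1-\epsilon)\lambda_\beta\log t$, then
$V=t^{\epsilon+o(1)}$. Proposition~\ref{lower} completes the proof of
Theorem~\ref{constthm}.\qed

\section{Overview of the Proof of Theorem~\protect\ref{mainthm}}

Part (b) follows quickly from Proposition~\ref{lower}. If $y$ is a
dyadic rational and $\cos(2\pi y)$ is rational, then
$\cos(2\pi y)\in\{-1,0,1\}$. So our assumptions on $\beta$ imply that
$\phi$ has no zero at a dyadic rational. The set ${\cal D}$ of sums of
$C$ elements of $\{0\}\cup\{\pm2^{-l}:l\ge1\}$ is compact and consists
of dyadic rationals. Thus $|\phi|$ is bounded away from $0$ on a
neighborhood of ${\cal D}$. Since $1-|\phi(y)|\le2\pi|\fr y|$, there
is a constant $C'>0$ with $|\phi(y)|\ge\exp(-C'|\fr y|)$ on this
neighborhood.

Let $p$ be large and $C$-special, and let $x=c/(2^n-1)$. Modulo $1$,
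each $2^jx$ is within $C2^{-n}$ of ${\cal D}$. So (\ref{orbit}) gives
$|\Pi|\ge e^{-CC'}$. Put $\delta=1/(4C^2C')$, and let $r$ be the least
even integer with $r\ge\delta\log t$. Then $rn\ge\delta t\log t$, and
$V$ is at least a constant times $t^{1-1/(2C)}$. Hence
$V/r\rightarrow\infty$ and $ge^{-V}\rightarrow0$, which proves (b).

For part (a), suppose that the process is slow. By (\ref{holder}),
many fractions with denominator $p$ have few nonzero digits. The
difficulty is that ``few'' may still mean a power of $t$ in every $t$
places. The next proposition, proved in Section~\ref{sparse}, reduces
this to a bounded number at the cost of a small extra factor in the
denominator.

\begin{proposition}
\label{propsparse}
For every $\delta>0$ there is an integer $K\ge1$ with the following
property. For every integer $D\ge1$ there is an $\alpha>0$ such that,
if $p$ is sufficiently large and $\|P_N-U\|\ge\delta$ for some
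$N\ge\delta t\log t$, then there are a positive integer
$g\le2^{t^{1-\alpha}}$ and a rational $x\notin\Z$, whose denominator
is odd and divides $pg$, with
\begin{equation}
\label{few}
|S_{mt}(x)|\le Km\qquad\mbox{for }m=1,\dots,D.
\end{equation}
\end{proposition}

It is essential that $K$ does not depend on $D$. In
Section~\ref{unit} we show that so few digits can persist only because
of periodicity.

\begin{proposition}
\label{propperiodic}
For every integer $K\ge1$ there is an integer $D\ge1$ with the
following property. Let $t\ge D$ be an integer, and let $x\notin\Z$ be
a rational with odd denominator $q\le2^{2t}$ which satisfies
(\ref{few}). Then there are an integer $n$ with $t\le n\le Dt$ and an
integer $c$ of weight at most $D$ such that $2^n-1$ divides $qc$ but
not $c$.
\end{proposition}

To obtain (a), take $K$ from Proposition~\ref{propsparse}, then $D$
from Proposition~\ref{propperiodic}, and then $\alpha$ from
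Proposition~\ref{propsparse}. Let $C\ge\max(D,1/\alpha)$. Suppose that
$p$ is large and $\|P_N-U\|\ge\delta$ for some $N\ge\delta t\log t$.
The denominator $q$ of the resulting $x$ divides $pg$, and
$pg\le2^{2t}$. So Proposition~\ref{propperiodic} applies, and $p$ is
$C$-special.

The two propositions rest on three published results. In the first
two, $W_\theta$ is a random subset of $\{1,\dots,L\}$, where $L\ge2$,
which contains each element independently with probability $\theta$.
The constants $K_1$ and $K_2$ are absolute.

\begin{enumerate}
\item[(I)] (Frankston, Kahn, Narayanan, and Park~\cite{fknp}.) Let
${\cal G}$ be a nonempty family of subsets of $\{1,\dots,L\}$ which is
{\it $\tau$-spread}, meaning that each set $T$ is contained in at most
$\tau^{-|T|}|{\cal G}|$ members. If $K_1(\log L)/\tau\le\theta\le1$,
then $W_\theta$ contains a member of ${\cal G}$ with probability at
least $1/2$.

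\item[(II)] (Keevash, Lifshitz, Long, and Minzer~\cite{kllm}, Theorem
1.5 of the arXiv version.) Let ${\cal E}$ be an increasing family of
subsets of $\{1,\dots,L\}$, and let
$\mu(\theta)=P(W_\theta\in{\cal E})$. If $0<\theta\le1/2$, $A\ge1$,
and $\theta\mu'(\theta)<A\mu(\theta)$, then there is a set $J$ with
$|J|\le K_2A$ and $P(W_\theta\cup J\in{\cal E})\ge e^{-K_2A}$. (The
result is stated there in terms of the total influence, which equals
$\mu'(\theta)$ by the Margulis-Russo formula.)

\item[(III)] (Evertse, Schlickewei, and Schmidt~\cite{ess}.) Let
${\mathbb F}$ be a field of characteristic $0$, let $G$ be a finitely
generated subgroup of ${\mathbb F}^\times$, and let
$a\in{\mathbb F}^\times$. For each $s$, the equation
$y_1+\dots+y_s=a$ has only finitely many solutions in $G^s$ in which
no nonempty subsum vanishes.
\end{enumerate}

\section{Fractions with Few Nonzero Digits}
\label{sparse}

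In this section we prove Proposition~\ref{propsparse}. Fix $\delta$
and $D$, and put
\[
R=2D+3,\quad L=Rt,\quad
\alpha_0={\min(1,\delta\log(1/\rho))\over8},\quad
\alpha={\alpha_0\over R},\quad w={K_2\over\alpha}+1.
\]
Assume that $\|P_N-U\|\ge\delta$ for some $N\ge\delta t\log t$, and
that $p$ is large in terms of $\beta$, $\delta$, and $D$.

By a {\it vector} we mean an element $\xi$ of $\{-1,0,1\}^L$, and we
write $v(\xi)=\sum_j\xi_j2^{-j}$. A set {\it supports} $\xi$ if it
contains every $j$ with $\xi_j\ne0$. A real number is {\it admissible}
if it is within $2^{-L}$ of ${1\over p}\Z$. We shall prove three
lemmas.

\begin{lemma}
\label{lemmaone}
There is a $j$ with $2t<j\le3t$ such that, for $\theta=t^{-4\alpha}$,
with probability at least $1/(3t)$ the set $W_\theta$ supports a
vector $\xi$ with $\xi_j\ne0$ and $v(\xi)$ admissible.
\end{lemma}

\begin{lemma}
\label{lemmatwo}
There are a number $\theta\in(0,t^{-2\alpha}]$ and a vector $a$ with
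at most $w$ nonzero entries, one of which is $a_j$, such that with
probability at least $9^{-w}$ the set $W_\theta$ supports a vector
$\xi$ with $v(a)+v(\xi)$ admissible.
\end{lemma}

\begin{lemma}
\label{lemmathree}
For this vector $a$, there are a positive integer
$g\le2^{t^{1-\alpha}}$ and a number $z\in{1\over pg}\Z$ with
$|z-v(a)|\le2^{t-L}$.
\end{lemma}

{\it Proof of Lemma~\ref{lemmaone}}: Apply (\ref{holder}) with
$r=\lfloor N/L\rfloor\ge\delta(\log t)/(2R)$. This gives
\[
\sum_xt^{-8\alpha|S_L(x)|}\ge4\delta^2 .
\]
The sets $S_L(x)$ are nonempty, and
$\sum_{k\ge1}t^{-\alpha k}\rightarrow0$. So for some $k\ge1$ there are
at least $t^{7\alpha k}$ values of $x$ with $|S_L(x)|=k$.

Put $\tau=t^{6\alpha}$. By averaging, there are signs
$\sigma_1,\dots,\sigma_L$ such that at least
$2^{-k}t^{7\alpha k}\ge\tau^k$ of these values satisfy
$d_i(x)=\sigma_i$ for all $i\in S_L(x)$. We keep only these values of
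$x$. Their sets $S_L(x)$ are distinct by Proposition~\ref{window}, and
we call the family of these sets ${\cal F}$.

We next follow the sunflower argument of Alweiss, Lovett, Wu, and
Zhang~\cite{alwz}. Let $T$ be a maximal set such that $|T|<k$ and at
least $\tau^{k-|T|}$ members of ${\cal F}$ contain $T$. Such a set
exists because the empty set has both properties. Let
\[
{\cal G}=\{S\setminus T:S\in{\cal F},\ T\subseteq S\}.
\]
If $T'$ is nonempty and disjoint from $T$, then at most
$\tau^{k-|T|-|T'|}\le\tau^{-|T'|}|{\cal G}|$ members of ${\cal F}$
contain $T\cup T'$. This follows from maximality if $|T\cup T'|<k$,
and it is clear otherwise. Thus ${\cal G}$ is $\tau$-spread, and its
members are nonempty.

Form four disjoint random sets by placing each element of
$\{1,\dots,L\}$, independently of the other elements, in each one of
the sets with probability $t^{-5\alpha}$. By (I), the expected number
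of these sets which contain a member of ${\cal G}$ is at least $2$. So
with probability at least $1/3$, two of them do.

On this event, let $x$ and $x'$ be the values which correspond to the
two members of ${\cal G}$. They are distinct, because the two members
are disjoint and nonempty. Put $\xi_i=d_i(x)-d_i(x')$. By the choice
of signs, $\xi$ has entries in $\{-1,0,1\}$ and vanishes on $T$. Hence
the union of the four sets supports $\xi$. By (\ref{expand}), $v(\xi)$
is admissible. By Proposition~\ref{window}, $\xi_j\ne0$ for some $j$
with $2t<j\le3t$. The union has the law of $W_{4t^{-5\alpha}}$, and
$4t^{-5\alpha}\le t^{-4\alpha}$. Since there are $t$ possible values
of $j$, the lemma follows.\qed

{\it Proof of Lemma~\ref{lemmatwo}}: Let ${\cal E}$ be the increasing
family of sets which support a vector $\xi$ with $\xi_j\ne0$ and
$v(\xi)$ admissible, and let $\mu(\theta)=P(W_\theta\in{\cal E})$. On
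the interval $[t^{-4\alpha},t^{-2\alpha}]$ we have
$1/(3t)\le\mu\le1$. Apply the mean value theorem to $\log\mu$ as a
function of $\log\theta$. It gives a $\theta$ in this interval with
\[
{\theta\mu'(\theta)\over\mu(\theta)}\le{\log(3t)\over2\alpha\log t}
<{1\over\alpha}.
\]
Take the set $J$ given by (II) and add $j$ to it. Then $|J|\le w$ and
$P(W_\theta\cup J\in{\cal E})\ge e^{-w}$.

Whenever $W_\theta\cup J\in{\cal E}$, split a vector which shows this
into its part on $J$ and its part off $J$. The first part has a
nonzero entry at $j$, and the second is supported by $W_\theta$. There
are at most $3^w$ possible first parts, so one of them occurs with
probability at least $3^{-w}e^{-w}\ge9^{-w}$. We take this part as
$a$.\qed

{\it Proof of Lemma~\ref{lemmathree}}: Put $\eta=9^{-w}$ and
$h=\lfloor t^{1-\alpha}\rfloor$. Let $W$ be a random subset of
$\{1-h,\dots,L\}$ which contains each element independently with the
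probability $\theta$ of Lemma~\ref{lemmatwo}. For $0\le s<h$, the set
$(W+s)\cap\{1,\dots,L\}$ has the law of $W_\theta$. Let $H$ be the set
of those $s$ for which it supports a vector $\xi$ with $v(a)+v(\xi)$
admissible. The mean of $|H|$ is at least $\eta h$, and the mean of
$|W|$ is at most $2L\theta$. So we can fix $W$ with
\[
|H|-{\eta h\over4L\theta}|W|\ge{\eta h\over2}.
\]
Then $|H|\ge\eta h/2$. Since $|H|\le h$, we also have
$|W|\le4L\theta/\eta\le4Rt^{1-2\alpha}/\eta$. Because $t$ is large,
\begin{equation}
\label{pigeon}
2^{|H|}>(2h+1)^{|W|}.
\end{equation}

For $s\in H$, multiply the admissible number by $2^s$. This gives
coefficients $\xi_{s,i}\in\{-1,0,1\}$ such that
\[
2^sv(a)+\sum_{i\in W}\xi_{s,i}2^{-i}
\quad\mbox{is within $2^{s-L}$ of }{1\over p}\Z .
\]
By (\ref{pigeon}), there are distinct subsets $H_1$ and $H_2$ of $H$
with $\sum_{s\in H_1}\xi_{s,i}=\sum_{s\in H_2}\xi_{s,i}$ for all
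$i\in W$. Let $g=\sum_{s\in H_1}2^s-\sum_{s\in H_2}2^s$. After
exchanging the subsets if necessary, we have $0<g<2^h$. The sums over
$W$ cancel, so $gv(a)$ is within $2^{h-L}$ of ${1\over p}\Z$. Dividing
by $g$ proves the lemma.\qed

{\it Proof of Proposition~\ref{propsparse}}: Put $y=v(a)$ and
$x=2^tz$. Since $g\le2^t$, the denominator of $x$ is odd, and it
divides $pg$. We have
\begin{equation}
\label{close}
|2^iz-2^iy|\le2^{-t}\qquad\mbox{for }0\le i\le L-2t.
\end{equation}

We first check that $x\notin\Z$. Let $i+1$ be the largest index below
$j$ with $a_{i+1}=0$. Then $t\le i\le3t\le L-2t$ and $a_{i+2}\ne0$.
Modulo $1$, the number $2^iy$ equals $\sum_{l\ge i+2}a_l2^{i-l}$. The
first term is $\pm1/4$. There are at most $w-1$ other nonzero terms,
so their sum is at most $1/4-2^{-w-1}$ in absolute value. Hence
$|\fr{2^iy}|\ge2^{-w-1}$. By (\ref{close}), $2^iz$ is not an integer,
and so neither is $x$.

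Next we count digits. If $d_l(x)\ne0$ and $l\le L-3t=2Dt$, then
(\ref{close}) gives $|\fr{2^{t+l-1}y}|>1/5$. Each nonzero entry of $a$
contributes at most $1$ to $\sum_{i\ge0}|\fr{2^iy}|$, so this sum is
at most $w$. Since $R\le5D$, we get
\[
|S_{2Dt}(x)|\le5w\le KD,\qquad\mbox{where }
K=\lceil25(K_2/\alpha_0+1)\rceil .
\]
This $K$ does not depend on $D$.

Finally choose $i\in\{0,\dots,2D\}$ to maximize $|S_{it}(x)|-Ki$. The
maximum is nonnegative, so $i\le D$. For $1\le m\le D$, maximality
gives $|S_{(i+m)t}(x)|-|S_{it}(x)|\le Km$. Thus $2^{it}x$, which has
the same denominator as $x$, satisfies (\ref{few}).\qed

\section{Unit Equation Argument}
\label{unit}

In this section we prove Proposition~\ref{propperiodic}. We first find
a multiple of $q$ with bounded weight, which lets us treat $x$ as a
rational function of finitely many powers of $2$. We then use (III) to
pass from infinitely many short additive relations to a multiplicative
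one. Schmidt and Ward~\cite{sw} used unit equations in a similar way
to study mixing of group automorphisms.

\begin{lemma}
\label{multiple}
Given $K$, there are integers $B$ and $k_1$ such that the following
holds for large $t$. If $x$ has odd denominator $q\le2^{2t}$ and
$|S_{Bt}(x)|\le KB$, then $q$ has a nonzero multiple $Q$ which is a
sum of at most $k_1$ terms $\pm2^l$ with distinct exponents
$0\le l<Bt$.
\end{lemma}

{\it Proof of Lemma~\ref{multiple}}: Choose $B>3$ so that
$2^{(B-3)/6}>2k+1$, where $k=KB$. Choose $m_0$ with
$2^{m_0}>(m_0+1)^k$, and put $k_1=(m_0+1)^k$. Let $S=S_{Bt}(x)$ and
$y=\sum_{j\in S}d_j(x)2^{-j}$, so that $|\fr x-y|\le2^{-Bt}$.

Let $\Sigma_m$ be the set of sums of at most $m$ elements of $-S$,
with repetitions allowed. Then $\Sigma_0=\{0\}$ and
$|\Sigma_m|\le(m+1)^k$. So $|\Sigma_{m+1}|\le2|\Sigma_m|$ for some
$m<m_0$. For $u\in\Z$ put
\[
E_u=(\Sigma_m+u)\cap[0,(B-3)t),\qquad
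E'_u=(\Sigma_{m+1}+u)\cap[-3t,0).
\]
We have $\sum_u|E_u|=(B-3)t|\Sigma_m|$ and
$\sum_u|E'_u|\le6t|\Sigma_m|$. Hence there is a $u$ such that $E_u$ is
nonempty and $|E_u|\ge(B-3)|E'_u|/6$. For this $u$,
\[
2^{|E_u|}>(2k+1)^{|E'_u|}.
\]

For $A\subseteq E_u$, expand
\[
y\sum_{l\in A}2^l=\sum_ia_i(A)2^i,\qquad
a_i(A)=\sum_{j\in S,\ i+j\in A}d_j(x).
\]
Then $|a_i(A)|\le k$, and $a_i(A)=0$ unless $i\in\Sigma_{m+1}+u$. So
two distinct sets $A$ and $A'$ have the same coefficients $a_i$ for
all $i$ with $-3t\le i<0$. Let
$Q=\sum_{l\in A}2^l-\sum_{l\in A'}2^l$. Then $0<|Q|<2^{(B-3)t}$, and
$Qy$ is within $2k2^{-3t}$ of an integer. Thus $Qx$ is within
$(2k+1)2^{-3t}<1/q$ of an integer, and so it is an integer.\qed

{\it Proof of Proposition~\ref{propperiodic}}: Suppose that the
proposition fails for some $K$. For each $D=1,2,\dots$ choose a
counterexample $(t_D,x_D,q_D)$ with $x_D=\fr{x_D}$. Fix a nonprincipal
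ultrafilter on the indices $D$, and let $\sZ\subset{}^*\Q$ be the
ultrapowers of $\Z$ and $\Q$. The three sequences define elements $t$,
$x$, and $q$ of these ultrapowers. Powers of $2$, digits, and
$\fr{\cdot}$ are defined coordinatewise. We call the elements of $\Z$
{\it ordinary} integers.

Now (\ref{few}) holds for every ordinary $m\ge1$. Among the first $t$
digits of $x$ there is a run of at least $t/(K+1)-1$ zeros. So $q$
exceeds every ordinary integer, by Proposition~\ref{window} with
$x'=0$.

{\it Step 1: Rings of sums of powers of $2$.} Let $\Gamma$ be the
group of all $\gamma\in\sZ$ with $|\gamma|\le mt$ for some ordinary
$m$. For a subgroup $\Delta$ with $\Z\subseteq\Delta\subseteq\Gamma$,
let ${\cal R}(\Delta)\subset{}^*\Q$ be the ring of finite sums of
terms $\pm2^\gamma$ with $\gamma\in\Delta$.

Powers $2^\gamma$ whose exponents lie in distinct cosets of $\Z$ are
linearly independent over $\Q$. Indeed, among finitely many of them
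the largest exceeds every ordinary multiple of the others. This has
two consequences. First, deleting the terms whose exponents lie
outside $\Delta$ gives a well-defined ${\cal R}(\Delta)$-linear map
\[
\psi:{\cal R}(\Gamma)\rightarrow{\cal R}(\Delta).
\]
Second, suppose that $\Delta$ is finitely generated. The group
$\Delta/\Z$ is torsion-free and hence free, so ${\cal R}(\Delta)$ is a
ring of Laurent polynomials over $\Z[1/2]$ in finitely many variables.
It is therefore a unique factorization domain. Its units are the
elements $\pm2^\gamma$, and each ordinary odd prime is prime in it.

We shall also use the following remark on rounding. Let
$\gamma_0\ge0$, and suppose that an element of $\sZ$ is within $1$ of
a sum of $s$ terms $\pm2^\gamma$ with $\gamma\le\gamma_0$. Then it is
a sum of at most $2s+1$ such terms with $0\le\gamma\le\gamma_0$. To
see this, discard the terms with negative exponents. The error is then
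an integer of absolute value at most $s+1$, which we write as a sum of
terms $\pm1$.

{\it Step 2: A field in which the denominator vanishes.}
Lemma~\ref{multiple} gives a nonzero $Q\in{\cal R}(\Gamma)$ with
$|Q|<2^{Bt}$ and $Z:=Qx\in\sZ$. By (\ref{expand}) and the remark on
rounding, $Z\in{\cal R}(\Gamma)$. Fix a finitely generated $\Delta$
with $Z,Q\in{\cal R}(\Delta)$. Cancel the common factors of $Z$ and
$Q$, and multiply both by a suitable unit. We may then assume that
$x=Z/Q$, where $Z$ and $Q$ are coprime in ${\cal R}(\Delta)$ and lie
in $\sZ$. We may also assume that $Q$ is a sum of $s$ terms
$\pm2^\gamma$ with $0\le\gamma\le\ell t$, where $s$ and $\ell$ are
ordinary positive integers.

The odd number $q$ divides $Q$ in $\sZ$ and exceeds every ordinary
integer. So $Q$ is not the product of an ordinary integer and a unit
of ${\cal R}(\Delta)$. Therefore $Q$ has an irreducible factor $Q_1$
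in ${\cal R}(\Delta)$ which divides no nonzero ordinary integer. Let
${\mathbb F}$ be the field of fractions of ${\cal R}(\Delta)/(Q_1)$.
It has characteristic $0$, and $Z\ne0$ in ${\mathbb F}$.

{\it Step 3: A multiplicative relation.} Cut the digits of $x$ into
consecutive blocks of length $(\ell+1)t$. By (\ref{few}), at least
half of the blocks in any finite initial segment have at most
$2K(\ell+1)$ nonzero digits. So there are infinitely many ordinary
$m\ge0$ for which at most $2K(\ell+1)$ of the digits $d_j(x)$ with
$mt<j\le(m+\ell+1)t$ are nonzero.

For such an $m$, put $Z_m=Q\fr{2^{mt}x}\in\sZ$. Since
$|Q|\le2^{(\ell+1)t}$, equation (\ref{expand}) and the remark on
rounding show that $Z_m$ is a sum of at most $s'=4K(\ell+1)s+1$ terms
$\pm2^\gamma$ with $0\le\gamma\le\ell t$. Note that $s'$ does not
depend on $m$. Again by (\ref{expand}),
\[
Z-2^{-mt}Z_m=Q\sum_{j\le mt}d_j(x)2^{-j},
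\]
and the sum on the right lies in ${\cal R}(\Gamma)$ by (\ref{few}).
Apply $\psi$ and reduce modulo $Q_1$. We find that, in ${\mathbb F}$,
the element $Z$ is a sum of at most $s'$ terms $\pm2^\gamma$ with
\[
\gamma\in\Delta,\qquad -mt\le\gamma\le(\ell-m)t.
\]

Remove vanishing subsums until there are none. At least one term
remains, since $Z\ne0$ in ${\mathbb F}$. By (III), the remaining terms
lie in a finite subset of ${\mathbb F}$ which does not depend on $m$.
So two values $m$ and $m'\ge m+\ell+1$ give terms with
$2^\gamma=\pm2^{\gamma'}$ in ${\mathbb F}$, and then
$\gamma-\gamma'\ge t$. Put $n=2(\gamma-\gamma')\in\Delta$. Then
$n\ge t$, and $Q_1$ divides $2^n-1$ in ${\cal R}(\Delta)$.

{\it Step 4: The integer $c$.} Since $n\ge t$, every element of
$\Delta$ can be moved into $[0,n)$ by adding an ordinary multiple of
$n$. So we can write
\[
{Z(2^n-1)\over Q_1}=c+(2^n-1)c',
\]
where $c'\in{\cal R}(\Delta)$ and $c$ is a finite sum of terms
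$\pm2^\gamma$ with $0\le\gamma<n$. Thus $c\in\sZ$ and
\[
{c\over2^n-1}={Z\over Q_1}-c'={Q\over Q_1}x-c'.
\]
The left side is bounded in absolute value by an ordinary integer. If
it were in $\sZ$, it would be an ordinary integer, and $Q_1$ would
divide $Z$ in ${\cal R}(\Delta)$. Hence $2^n-1$ does not divide $c$ in
$\sZ$.

Now multiply the last equation by $q$. The denominator of the right
side becomes a power of $2$, while that of the left side is odd. Hence
$2^n-1$ divides $qc$ in $\sZ$.

The ratio $n/t$ and the weight of $c$ are bounded by ordinary
integers. So for some large $D$, the coordinates $n_D$ and $c_D$
satisfy the conclusion of the proposition for $(t_D,x_D,q_D)$. This is
a contradiction. Proposition~\ref{propperiodic} follows, and the proof
of Theorem~\ref{mainthm} is complete.\qed

\section{Prime Moduli and the Slowest Value of $\beta$}
\label{last}

\begin{corollary}
\label{primes}
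Let $\beta$ be as in Theorem~\ref{mainthm}. Let $p\rightarrow\infty$
through odd integers such that, for every fixed $C$,
\[
\max_{1\le n\le Ct}\gcd(p,2^n-1)=p^{o(1)}.
\]
Then $\|P_N-U\|\rightarrow0$ for some $N=o(\log p\log\log p)$. In
particular, this holds along primes for which the order of $2$ modulo
$p$, divided by $\log p$, tends to infinity. Moreover, for fixed
$\delta>0$, only $O(\log X)$ primes $p\le X$ have
$\|P_N-U\|\ge\delta$ for some $N\ge\delta t\log t$.
\end{corollary}

{\it Proof}: Let $p$ be large and $C$-special, and let $q$ be the
denominator of $c/(2^n-1)$. The digits of this fraction have period
$n$, and by (\ref{orbit}) fewer than $4C$ of them in each period are
nonzero. So there is a run of at least $n/(4C)-1$ zeros, and
Proposition~\ref{window} gives $q>2^{n/(4C)-1}$. Since $q$ divides
$pg$,
\[
\gcd(p,2^n-1)\ge q/g\ge2^{n/(5C)}\ge p^{1/(5C)}.
\]
The first two assertions now follow from Theorem~\ref{mainthm}(a) by
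letting $\delta$ tend to $0$ slowly. If $p\le X$ is prime, then $p$ is
a prime factor of $2^n-1$ of size at least $2^{n/(5C)}$, where
$n\le C\lceil\log_2X\rceil$. Each $n$ gives at most $5C$ such
primes.\qed

For example, the corollary applies to $p=2^t-3$, although its neighbor
$2^t-1$ is asymptotically as slow as possible. Indeed, let $n\le Ct$.
By Dirichlet's theorem there are integers $u$ and $u'$ with
$1\le u\le\sqrt t$ and $|ut-u'n|\le C\sqrt t$. Modulo
$\gcd(2^t-3,2^n-1)$ we have $2^{ut-u'n}\equiv3^u$, so this greatest
common divisor is at most $2^{O(\sqrt t)}$.

\begin{corollary}
\label{beta}
The function $\lambda_\beta$ has a unique maximum on $(1/4,1/2)$. It
is attained at the root $\beta_0$ in this interval of
\[
\sum_{j=1}^\infty{1\over4\beta-\csc^2(\pi/2^j)}=0 .
\]
\end{corollary}

{\it Proof}: Each term of
$\log\kappa_\beta=\sum_j\log|1-4\beta\sin^2(\pi/2^j)|$ is strictly
concave on $(1/4,1/2)$, and the sum tends to $-\infty$ at both
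endpoints. So it has a unique maximum, at the point where its
derivative vanishes. Finally, $\lambda_\beta$ is an increasing
function of $\kappa_\beta$.\qed

Numerically, $\beta_0\approx0.3675$ and
$\lambda_{\beta_0}\approx0.2082$. For $\beta=1/4$ and $\beta=1/2$,
order $\log p$ steps suffice for all odd $p$, by Theorem 1 of
\cite{hecp}. So Theorem~\ref{constthm} shows that $\beta_0$ is
asymptotically the slowest value in $[1/4,1/2]$, both for $p=2^t-1$
and for the worst odd modulus.

We have not made the dependence of $C$ on $\delta$ in
Theorem~\ref{mainthm}(a) explicit, so we obtain no rate for the saving
in Corollary~\ref{primes}. The true order of the mixing time for
moduli such as $2^t-3$ is not determined here.

\end{document}
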